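\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\mot}[1]{\xrightarrow{\ #1\ }}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\CSpin}{CSpin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\title{Reflections and the Andr\'e motives of hyper-K\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Floccari's theorem that deformation equivalent
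hyper-K\"ahler varieties with Hodge isometric second rational cohomology have
isomorphic Andr\'e motives. The proof reduces to reflections and deforms each
reflection to one of its fixed points, where it is induced by Lefschetz
operators. It works for $b_2\geq 4$ and needs no hypothesis on the odd
cohomology.
\end{abstract}

\maketitle

\section{Introduction}

The second cohomology group of a hyper-K\"ahler variety determines a
remarkable amount of its geometry. Within a deformation class, for instance,
the rational Hodge structure in degree $2$ with its Beauville--Bogomolov form
determines the Hodge structures in all degrees \cite{Sol21}. Floccari
\cite[Theorem 1.1]{Flo} lifted this statement to Andr\'e's category of motives
\cite{And}. He assumes that $b_2>6$ and, if there is odd cohomology, that the
motive of the Kuga--Satake variety lies in the tannakian category generated by
the motive of the hyper-K\"ahler variety. We give a simpler proof of his
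theorem, which also weakens the first assumption and removes the second.

\begin{theorem}[see Theorem \ref{thm:marked}]\label{thm:main}
Let $K\subset\CC$ be a field, and let $X_1$, $X_2$ be deformation equivalent
hyper-K\"ahler varieties over $K$ with $b_2\geq 4$. Suppose that
$f\colon H^2_{X_1}\to H^2_{X_2}$ is a Hodge isometry. Then, over some finite
extension $K'/K$, there is an isomorphism of Andr\'e motives
$\mathcal H^*_{X_{1,K'}}\to\mathcal H^*_{X_{2,K'}}$ whose realization
$F\colon H^*_{X_1}\to H^*_{X_2}$ is an isomorphism of graded algebras.
\end{theorem}

In particular, for every prime $\ell$, the map $F\otimes\QQ_\ell$ is a
$\Gal(\bar K/K')$-equivariant isomorphism of \'etale cohomology algebras. The
further results of \cite{Flo}, which start from an $\ell$-adic isometry, are
not our subject. They are tied to the Mumford--Tate conjecture, for which see
the recent preprints \cite{TZ,IZ}.

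Our map $F$ is Floccari's: parallel transport, corrected by an element of
$\CSpin(H^2)$ acting through the Looijenga--Lunts--Verbitsky (LLV) Lie algebra.
The difficulty is to show that it is motivated. In \cite{Flo} this is done by
splitting the motivic Galois group into the Mumford--Tate group and the defect
group of \cite{FFZ}. This rests on Andr\'e's theorems that the Kuga--Satake
correspondence and the Hodge classes on abelian varieties are motivated. The
defect group is then carried along a chain of projective families joining $X_1$
to $X_2$. The chain is built from the global Torelli theorem, the
Amerik--Verbitsky bound for MBM classes, and the arithmetic of indefinite
lattices. Soldatenkov \cite{Sol22} constructs chains for $b_2\geq4$, but his
families need not be projective, and he extends Andr\'e's deformation principle
to handle them.

We use none of these constructions. Suppose that two periods in one small
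Kuranishi space are exchanged by a reflection $s_v$, and that a class $h$
orthogonal to $v$ is ample along the segment joining them. Slide both periods
to the midpoint. There the two varieties coincide and $v$ is a divisor class,
so the action of $s_vs_h$ on cohomology is a polynomial in Lefschetz operators
and their duals. It is therefore motivated, and it stays motivated when we
slide back. For varieties of maximal Picard rank, four such reflections prove
the theorem locally on the moduli space, and connectedness gives the global
statement. The general case deforms to this one.

Besides the local deformation theory and the LLV-Lie algebra, the inputs are
Andr\'e's deformation principle and the algebraicity of Hodge loci \cite{CDK}.
The latter takes the place of Borel's algebraicity theorem in \cite{Flo}.

The idea of factoring a Hodge isometry into reflections comes from the work of
Buskin \cite{Bus} and Huybrechts \cite{Huy19} on K3 surfaces and of Markman
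\cite{Mar} on varieties of $\mathrm{K3}^{[n]}$-type. Buskin and Markman also
deform the two varieties together with the isometry. These authors realize
reflections by means of sheaves, and so obtain algebraic cycles for those
deformation types. Our passage from local to global is modelled on the usual
proof that periods are connected by twistor lines, see \cite[\S3]{Huy12}.

In \S\ref{sec:LLV} we recall the LLV action. In \S\ref{sec:motives} we prove
three lemmas on motivated maps and reduce Theorem \ref{thm:main} to the case of
maximal Picard rank. That case is treated in \S\ref{sec:reflections}.

\subsection*{Notation and conventions}
A hyper-K\"ahler manifold is a simply connected compact K\"ahler manifold whose
holomorphic $2$-forms are the multiples of a symplectic form. Deformation
equivalence refers to analytic families of such manifolds. For smooth
projective varieties over $K\subset\CC$, both notions refer to the complex
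points. We write $H^*_X$ for rational singular cohomology and $q$ for the
Beauville--Bogomolov form, which has signature $(3,b_2-3)$. A rational K\"ahler
class is called ample; by Kodaira's theorem, a manifold with such a class is
projective. If $q(v,v)\neq0$, then $s_v$ is the reflection
$y\mapsto y-2\frac{q(v,y)}{q(v,v)}v$.

\section{The LLV-Lie algebra}\label{sec:LLV}

\subsection{}\label{ss:moduli}
Fix a hyper-K\"ahler manifold $X$ of dimension $2n$, and put $H=H^*_X$ and
$V=H^2_X$. A \emph{marking} of a hyper-K\"ahler manifold $Y$ will be an
isomorphism of graded algebras $H^*_Y\to H$ which is an isometry in degree $2$.
The period domain
\[
\Omega=\{[\sigma]\in\PP(V_\CC)\mid q(\sigma,\sigma)=0,\ q(\sigma,\bar\sigma)>0\}
\]
is identified, via
$[\sigma]\mapsto\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$,
with the open set of positive planes in the Grassmannian of oriented planes of
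$V_\RR$.

By the local Torelli theorem \cite[Th\'eor\`eme 5]{Bea}, the period map
identifies a small Kuranishi space of a marked manifold with an open subset of
$\Omega$. The Kuranishi family is universal for each of its fibres, so these
spaces glue to a possibly non-Hausdorff moduli space of marked manifolds,
exactly as for markings of $H^2$ alone \cite[1.18]{Huy99}. Let $\fM$ be the
connected component of $(X,\mathrm{id})$. By parallel transport, every
deformation of $X$ occurs in $\fM$.

For $x\in\fM$ we denote by $X_x$ the corresponding manifold and by $P_x$ its
period, and we identify $H^*_{X_x}$ with $H$. The map $x\mapsto P_x$ is a local
isomorphism $\fM\to\Omega$, and $H^{1,1}(X_x,\RR)=P_x^\perp$. We will use that
being a K\"ahler class is an open condition in families:
\begin{itemize}
\item[$(*)$] if $\kappa$ is a K\"ahler class on $X_x$, there are open
neighbourhoods $B\subset\fM$ of $x$ and $C\subset V_\RR$ of $\kappa$ such that,
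for all $y\in B$, every class in $C\cap P_y^\perp$ is K\"ahler on $X_y$.
\end{itemize}
Indeed, a K\"ahler form extends to a continuous family of K\"ahler forms on the
nearby fibres \cite[Theorem 15]{KS}, and these remain positive after adding
small harmonic real $(1,1)$-forms.

We call $x$ \emph{rational} if the plane $P_x$ is defined over $\QQ$. In this
case the rational classes are dense in the K\"ahler cone. Hence $X_x$ is
projective and $P_x^\perp$ is spanned by ample classes.

\subsection{}
Let $\theta\in\End(H)$ act on $H^j$ by $j-2n$, and let $L_a$ be the cup product
with $a\in V$. If $a$ satisfies the hard Lefschetz theorem, there is a unique
$\mathfrak{sl}_2$-triple $(L_a,\theta,\Lambda_a)$. These triples generate the
LLV-Lie algebra $\mathfrak g\subset\End(H)$, which depends only on the graded
algebra $H$. Let $\bar{\mathfrak g}$ be the derived algebra of its degree $0$
part. For $a,b\in V$, define $a\wedge b\in\so(V)$ by
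$y\mapsto q(b,y)a-q(a,y)b$.

\begin{theorem}[{\cite{Ver90,Ver96}, \cite[\S4]{LL}; see also
\cite[\S2]{GKLR}}]\label{thm:LLV}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The Lie algebra $\bar{\mathfrak g}$ acts on $H$ by derivations, and
restriction to $V$ is an isomorphism $\bar{\mathfrak g}\to\so(V)$. We denote
its inverse by $\rho$.
\item Whenever $\Lambda_b$ is defined, we have
$q(b,b)[L_a,\Lambda_b]=2\rho(a\wedge b)+q(a,b)\theta$.
\item For $x\in\fM$, the operator $W_x$ which acts on $H^{j,k}(X_x)$ by
$i(j-k)$ belongs to $\bar{\mathfrak g}_\RR$.
\end{enumerate}
\end{theorem}

Part (b) is read off from the usual isomorphism
$\mathfrak g\cong\so(V\oplus\langle e_-,e_+\rangle)$, where the $e_\pm$ are
isotropic and $q(e_-,e_+)=-1$. Under it, $L_a=e_+\wedge a$,
$q(b,b)\Lambda_b=2e_-\wedge b$ and $\theta=2e_-\wedge e_+$.

\subsection{}\label{ss:R}
We recall the twisted action used in \cite[\S2]{Flo}. By (a), $\rho$ integrates
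to an action of $\Spin(V)$ on the graded algebra $H$. For $0\leq t\leq\pi$, the
rotations $\exp(tW_x|_{V_\RR})$ make one full turn of $P_x$. Hence
$-1\in\Spin(V)$ acts as $\exp(\pi W_x)$, that is, by $(-1)^j$ on $H^j$; compare
\cite[\S6]{Bot}. Letting $z\in\Gm$ act on $H^j$ by $z^j$, we obtain an action
by graded algebra automorphisms
\[
R\colon G\to\GL(H),\qquad
G=\CSpin(V)=(\Gm\times\Spin(V))/\langle(-1,-1)\rangle,
\]
defined over $\QQ$.

The projection $G\to\SO(V)$ has kernel $\Gm$, so it is surjective on
$\QQ$-points by Hilbert's Theorem 90. When we apply $g\in G$ to a vector or a
plane in $V_\RR$, we always mean its image in $\SO(V)$.

If $g\in G(\QQ)$ and $gP_x=P_y$, then $g$ conjugates $W_x|_{V_\RR}$ to
$W_y|_{V_\RR}$. By (c), it follows that $R(g)W_xR(g)^{-1}=W_y$. Thus
$R(g)\colon H^*_{X_x}\to H^*_{X_y}$ is an isomorphism of Hodge structures.

\section{Motives}\label{sec:motives}

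\subsection{}\label{ss:motivated}
A graded linear map between the cohomologies of smooth projective complex
varieties is \emph{motivated} if it is the realization of a morphism of Andr\'e
motives, that is, if it is induced by a motivated class on the product.
Motivated maps are stable under $\QQ$-linear combinations, composition and
inversion. If $a$ and $b$ are ample, then $L_a$ and $\Lambda_b$ are induced by
motivated classes, so $[L_a,\Lambda_b]$ is motivated. For all this see
\cite[\S\S1, 2, 4]{And}. If the varieties are defined over $K\subset\CC$, a
motivated map comes from a morphism of motives over a finite extension of $K$
\cite[\S2.5]{And}.

For $x,y\in\fM$ and $g\in G(\QQ)$, we write
\[
x\mot{g}y
\]
if $X_x$ and $X_y$ are projective, $gP_x=P_y$, and
$R(g)\colon H^*_{X_x}\to H^*_{X_y}$ is motivated. Such arrows can be composed
and inverted. All our arrows will originate from the following lemma, which
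exploits the N\'eron--Severi Lie algebra of \cite{LL}.

\begin{lemma}\label{lem:fixed}
If $x\in\fM$ is rational and $g\in G(\QQ)$ fixes $P_x$ pointwise, then
$x\mot{g}x$.
\end{lemma}

\begin{proof}
Let $E\subset\End(H)$ be the algebra of motivated endomorphisms of $H^*_{X_x}$,
and let $N=V\cap P_x^\perp$. For ample $a$ and $b$, the algebra $E$ contains
$[L_a,\Lambda_b]$ and $\theta=[L_b,\Lambda_b]$. By Theorem \ref{thm:LLV}(b) it
contains $\rho(a\wedge b)$. Ample classes span $N$, so $\rho(\so(N))\subset E$.

The element $g$ lies in the preimage $G_N\subset G$ of $\SO(N)$. This algebraic
group is connected, being an extension of $\SO(N)$ by $\Gm$. Its Lie algebra
acts on $H$ through $\QQ(\theta+2n)+\rho(\so(N))\subset E$. Since $E$ is the
Lie algebra of the algebraic subgroup $E^\times\subset\GL(H)$, we get
$R(G_N)\subset E^\times$.
\end{proof}

\subsection{}
To move arrows in families we use two general theorems about a smooth projective
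morphism $\varphi\colon\mathcal Y\to M$, where $M$ is a reduced and connected
quasi-projective complex scheme.
\begin{itemize}
\item (Andr\'e \cite[Th\'eor\`eme 0.5]{And}.) A global section of
$R^{2k}\varphi_*\QQ$ which is motivated at one point of $M$ is motivated at
every point.
\item (Cattani--Deligne--Kaplan \cite[Theorem 1.1]{CDK}.) Suppose that $M$ is
smooth. Consider the analytic space of pairs $(m,\xi)$, where $m\in M$ and
$\xi\in H^{2k}(\mathcal Y_m,\QQ)$ is an integral Hodge class. Each of its
connected components is algebraic and finite over $M$.
\end{itemize}
They combine in a standard way to give a statement over an analytic base.

\begin{lemma}\label{lem:ball}
Let $S$ be a complex ball, and let $\mathcal Y\subset\PP^r\times S$ be a closed
complex submanifold which is smooth over $S$. Let $(\xi_s)_{s\in S}$ be a flat
family of rational Hodge classes on the fibres. If one $\xi_s$ is motivated,
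then all are.
\end{lemma}

\begin{proof}
We may assume that $\xi$ is integral and, since any two points of $S$ lie on a
disc, that $S$ is a disc. The family is induced by a holomorphic map from $S$
to the Hilbert scheme of smooth subvarieties of $\PP^r$. The Zariski closure of
its image is irreducible; let $M$ be a resolution of singularities of this
closure. The map lifts to $M$ away from a discrete subset of $S$, hence
everywhere, because $S$ is a smooth curve and the resolution is proper.

Together with $\xi$, this lift maps $S$ into one connected component $Z$ of the
space of Hodge classes of the universal family over $M$. By
Cattani--Deligne--Kaplan, $Z$ is quasi-projective. Apply Andr\'e's theorem to
the pull-back of the universal family to $Z_{\mathrm{red}}$ and its
tautological class.
\end{proof}

\begin{lemma}\label{lem:path}
Let $g\in G(\QQ)$, and let $x_t$, $y_t$, for $t\in[0,1]$, be continuous paths
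in $\fM$ with $gP_{x_t}=P_{y_t}$. Suppose that $h\in V$ is ample on every
$X_{x_t}$ and that $h'\in V$ is ample on every $X_{y_t}$. If $x_t\mot{g}y_t$
holds for one $t$, then it holds for all $t$.
\end{lemma}

\begin{proof}
We show that the condition is locally constant in $t$. Fix $t_0$. The planes
orthogonal to $h$ and $g^{-1}h'$ form a complex submanifold of $\Omega$
containing all the $P_{x_t}$. Let $S$ be a small ball around $P_{x_{t_0}}$ in
this submanifold. Restrict the Kuranishi families of $x_{t_0}$ and $y_{t_0}$ to
$S$ and $gS\cong S$ respectively, and let $\mathcal Y\to S$ be their fibre
product. For $t$ near $t_0$, its fibre at $P_{x_t}$ is $X_{x_t}\times X_{y_t}$.

Multiples of $h$ and $h'$ are the classes of line bundles on the two restricted
families \cite[1.14]{Huy99}, ample on the central fibres. So, after shrinking
$S$, we can embed $\mathcal Y$ in some $\PP^r\times S$. By \S\ref{ss:R}, the
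map $R(g)$ defines a flat family of Hodge classes on the fibres of
$\mathcal Y$, and Lemma \ref{lem:ball} applies.
\end{proof}

\subsection{}
We now deduce the main result from its special case for rational points,
Proposition \ref{prop:rational}. The proof of that proposition uses only Lemmas
\ref{lem:fixed} and \ref{lem:path} from this section.

\begin{theorem}\label{thm:marked}
Assume that $b_2(X)\geq4$. Let $x,y\in\fM$ be such that $X_x$ and $X_y$ are
projective. Then $x\mot{g}y$ for every $g\in G(\QQ)$ with $gP_x=P_y$.
\end{theorem}

\begin{proof}
Choose ample classes $h$ on $X_x$ and $h'$ on $X_y$. The subspace
$T=\langle h,g^{-1}h'\rangle^\perp$ of $V_\RR$ is defined over $\QQ$ and
contains $P_x$. Hence there is an arbitrarily short path $P_t$ of oriented
planes in $T$ from $P_0=P_x$ to a plane $P_1$ defined over $\QQ$. If it is
short enough, $P_t$ and $gP_t$ lift to paths $x_t$ and $y_t$ starting at $x$
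and $y$, along which $h$ and $h'$ remain ample by $(*)$. The points $x_1$ and
$y_1$ are rational, so $x_1\mot{g}y_1$ by Proposition \ref{prop:rational}.
Lemma \ref{lem:path} gives $x\mot{g}y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $X=X_1(\CC)$, and choose $x,y\in\fM$ representing $X_1(\CC)$ and
$X_2(\CC)$. Then $f$ becomes an isometry of $V$ with $fP_x=P_y$. If
$\det f=-1$, replace $f$ by $fs_h$, with $h$ ample on $X_x$. Now $f$ lifts to
some $g\in G(\QQ)$. The isomorphism of graded algebras $F=R(g)$ is motivated by
Theorem \ref{thm:marked}. By \S\ref{ss:motivated}, it comes from an isomorphism
of motives over a finite extension of $K$.
\end{proof}

\section{Reflections and projective families}\label{sec:reflections}

It remains to treat varieties of maximal Picard rank.

\begin{proposition}\label{prop:rational}
Assume that $b_2(X)\geq4$. If $x,y\in\fM$ are rational and $g\in G(\QQ)$
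satisfies $gP_x=P_y$, then $x\mot{g}y$.
\end{proposition}

\subsection{}
We keep track of $g|_{P_x}$ by means of frames. Choose an oriented orthogonal
basis $p_x$ of $P_x$ consisting of rational vectors, and let $\alpha,\beta>0$
be their squares. A \emph{frame} is a point of
\[
Q=\{(a,b)\in V_\RR\times V_\RR\mid q(a,a)=\alpha,\ q(b,b)=\beta,\ q(a,b)=0\}.
\]
Rational frames are dense in $Q$. Indeed, by the theorems of Witt and
Cartan--Dieudonn\'e, every frame has the form $s_{v_1}\cdots s_{v_m}p_x$ with
$v_i\in V_\RR$, and we can approximate the $v_i$ by rational vectors.

Sending a frame $p$ to its oriented span $\langle p\rangle$ makes $Q$ a circle
bundle over $\Omega$. Therefore
\[
\fF=\{(z,p)\in\fM\times Q\mid P_z=\langle p\rangle\}
\]
is a circle bundle over $\fM$, and in particular it is connected. Call $(z,p)$
rational if $p$ is. Since $\fF\to Q$ is a local homeomorphism, rational points
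are dense in $\fF$. We define an equivalence relation on them by
\[
(z,p)\sim(z',p')\quad\Longleftrightarrow\quad
\text{there is $\gamma\in G(\QQ)$ with $\gamma p=p'$ and $z\mot{\gamma}z'$.}
\]

\begin{lemma}\label{lem:local}
Every point $(z_0,p_0)\in\fF$, rational or not, has an open neighbourhood in
which all rational points are equivalent.
\end{lemma}

\begin{proof}
Choose a K\"ahler class $\kappa$ on $X_{z_0}$, and neighbourhoods $B$ of $z_0$
and $C$ of $\kappa$ as in $(*)$. Shrinking $B$, we identify it with an open
subset of $\Omega$. The points of $\fF$ over $B$ are then simply the frames $p$
with $\langle p\rangle\in B$.

Let $p$ be a frame and let $v\in V_\RR$ have negative square. For $t\in[0,1]$
put
\[
P_t=\langle(1-t)p+t\,s_vp\rangle\subset\langle p,v\rangle .
\]
This is an oriented plane, because the kernel of $(1-t)\mathrm{id}+ts_v$ lies
in $\RR v$ and $v\notin\langle p\rangle$. Call a pair $(p,v)\in Q\times V_\RR$
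\emph{admissible} if
\[
q(v,v)<0,\qquad P_t\in B\ \text{ for all }t\in[0,1],\qquad
C\cap\langle p,v\rangle^\perp\neq\emptyset .
\]
Admissibility is unaffected by rescaling $v$. It is an open condition, since
$[0,1]$ is compact and the three-dimensional space $\langle p,v\rangle$ varies
continuously. As $b_2\geq4$, there is a vector $e$ of negative square
orthogonal to $p_0$ and $\kappa$. The pair $(p_0,e)$ is admissible: its path
$P_t$ is constant, and $\kappa\in C\cap\langle p_0,e\rangle^\perp$.

\smallskip
\emph{Step 1: if $(p,v)$ is admissible and $p$, $v$ are rational, then
$p\sim s_vp$.}
The subspace $\langle p,v\rangle^\perp$ is defined over $\QQ$ and meets the
open set $C$, so it contains a rational class $h\in C$. By $(*)$, $h$ is ample
at every point $P_t$ of $B$. Let $\gamma\in G(\QQ)$ be a lift of $s_vs_h$. It
acts on $\langle p,v\rangle$ as $s_v$. Hence $\gamma p=s_vp$ and
$\gamma P_t=P_{1-t}$, and $\gamma$ fixes the rational plane $P_{1/2}$
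pointwise. Lemma \ref{lem:fixed} gives $P_{1/2}\mot{\gamma}P_{1/2}$. Lemma
\ref{lem:path}, applied to the paths $P_t$ and $P_{1-t}$ with $h'=h$, then
gives $P_0\mot{\gamma}P_1$.

\smallskip
\emph{Step 2: two reflections.}
For frames $p=(a,b)$ and $p'=(a',b')$, put
\[
v=a-a',\qquad w=s_vb-b',
\]
where $w$ is defined when $q(v,v)\neq0$. Say that $p$ is \emph{linked} to $p'$
if $(p,v)$ and $(s_vp,w)$ are both admissible. This is an open condition on
$(p,p')\in Q\times Q$.

Suppose that it holds. Since $a$ and $a'$ have the same square, $s_va=a'$.
Likewise $s_w(s_vb)=b'$. Moreover $s_wa'=a'$, because $a'=s_va$ is orthogonal
to both $s_vb$ and $b'$. Thus $p'=s_ws_vp$. If $p$ and $p'$ are rational, so
are $v$ and $w$, and Step~1 gives $p\sim s_vp\sim p'$.

\smallskip
\emph{Step 3: $p_0=(a_0,b_0)$ is linked to some frame.}
For small $\varepsilon\neq0$, let
\[
c=e+\varepsilon a_0,\qquad d=e+\varepsilon b_0,\qquad
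p'=s_cs_dp_0=(s_ca_0,\,s_cs_db_0),
\]
where the last equality holds because $d$ is orthogonal to $a_0$. The vectors
attached to $(p_0,p')$ in Step~2 are
\[
v=a_0-s_ca_0=\frac{2\varepsilon\alpha}{q(c,c)}\,c,\qquad
w=s_c(b_0-s_db_0)=\frac{2\varepsilon\beta}{q(d,d)}\,s_cd .
\]
So we need $(p_0,c)$ and $(s_cp_0,s_cd)$ to be admissible. As
$\varepsilon\to0$, these pairs tend to the admissible pairs $(p_0,e)$ and
$(p_0,-e)$. Hence $p_0$ is linked to $p'$ for small $\varepsilon\neq0$.

\smallskip
Fix such a $p'$. By openness, there are open neighbourhoods $U$ of $p_0$ and
$U'$ of $p'$ in $Q$ such that every frame in $U$ is linked to every frame in
$U'$. Pick a rational frame in $U'$. By Step~2, all rational frames in $U$ are
equivalent to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rational}]
Assign to each point of $\fF$ the equivalence class of the rational points
sufficiently close to it. By Lemma \ref{lem:local} and the density of rational
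points, this assignment is well defined and locally constant. Since $\fF$ is
connected, it is constant, so all rational points of $\fF$ are equivalent.

In particular $(x,p_x)\sim(y,gp_x)$: there is $\gamma\in G(\QQ)$ with
$\gamma p_x=gp_x$ and $x\mot{\gamma}y$. The element $\gamma^{-1}g$ fixes $P_x$
pointwise, so $x\mot{\gamma^{-1}g}x$ by Lemma \ref{lem:fixed}. Composing the
two arrows, we obtain $x\mot{g}y$.
\end{proof}

\end{document}
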